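# Sub-Laplacians on Nilmanifolds, Schrödinger Equations and the Sharp Loss of Global Analytic Regularity

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

Let $N$ be a simply connected nilpotent Lie group of step $s\ge2$, let $\Gamma$ be a lattice in $N$, and let $M=\Gamma\backslash N$. The elements of the Lie algebra $\mathfrak n$ are real analytic vector fields on the compact manifold $M$. Fix generators $X_1,\dots,X_p$ of $\mathfrak n$ and consider the equation
$$Lu=\sum_{i=1}^pX_i^2u=f\quad\text{on }M.\tag{1.1}$$
By [Ho], $u$ is smooth if $f$ is. We ask whether $u$ is analytic whenever $f$ is, that is, whether $L$ is globally analytic hypoelliptic. If it is not, we ask how much regularity is lost. The loss is measured in the Gevrey classes $G^\theta(M)$, $\theta\ge1$, where $G^1$ is the analytic class.

Local analytic regularity fails already in step two [BG]. Derridj and Zuily [DZ] proved $G^\theta$ hypoellipticity for $\theta\ge s$, so analytic data give solutions in $G^s$. For the related problem of iterates see [BCCJ] and [T].

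Global regularity is often much better. Cordaro and Himonas [CH] and Christ [C1] deduced it from invariance under a torus action. Their results were extended in [AFR], [BC] and [BrC]. An invariant sub-Laplacian on a compact Lie group is always globally analytic hypoelliptic, because it commutes with an elliptic Casimir operator. In the other direction there are Christ's counterexample [C2] and the periodic form of Métivier's operator, for which see Treves [Tr]. Bove and Chinni [BC] suggested that global regularity can fail only as it does for Métivier's operator, through a Hamilton leaf lying along a fibre of the cotangent bundle.

On a nilmanifold the operator looks the same at every point, and there are no such leaves. However, the group is not compact. To our knowledge it has not been decided whether homogeneity is enough in this case, even for eigenfunctions. Fischer, Ruzhansky and Taranto [FRT] raise the related question of comparing the Gevrey spaces defined by powers of $L$ with the ordinary ones.

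We answer these questions in every step. For $\theta\ge0$ put
$$\sigma(s,\theta)=\max_{1\le j\le s}\ j\left(\frac\theta s+\frac1{j+1}+\frac1{j+2}+\dots+\frac1s\right),\tag{1.2}$$
where the term with $j=s$ is $\theta$. Our main result, Theorem 3.5, says that

* if $Lu\in G^\theta(M)$, then $u\in G^{\sigma(s,\theta)}(M)$;
* the eigenfunctions of $L$ have Gevrey order $\max\{1,\sigma(s,0)\}$;
* for each $s$ there is a nilmanifold of step $s$ on which none of these orders can be lowered.

The first values are as follows.

| $s$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| analytic data | $1$ | $4/3$ | $5/3$ | $59/30$ | $47/20$ |
| eigenfunctions | $1$ | $1$ | $7/6$ | $47/30$ | $19/10$ |

Thus global analytic hypoellipticity first fails in step three, and analyticity of eigenfunctions first fails in step four. Both rows are asymptotic to $s/e$. Global $G^\theta$ hypoellipticity holds on all nilmanifolds of step $s$ exactly when $\theta\ge s-1$. We also obtain the sharp order in the problem of iterates.

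The upper bounds are commutator estimates of the kind introduced by Nelson [N], and they hold in every unitary representation. The lower bounds use induced representations, in which $L$ becomes a Schrödinger operator with a non-confining potential, and a Harnack inequality on balls adapted to the potential. Chanillo [Ch] used this combination for the local problem. Chains of such balls also occur in Shen's estimates for fundamental solutions [Sh]. Our potential is $t_1^2\cdots t_{s-1}^2$, which in two variables was studied by Simon [Si].

Section 2 proves the upper bounds. Section 3 constructs the extremal solutions and ends with the main theorem. Section 4 gives examples, one of which shows that on solvmanifolds the order $s$ of [DZ] cannot be improved.

## §2. Commutators and Gevrey Bounds

Fix $\theta\ge0$. For $1\le j\le s$ set
$$\alpha_j=\frac\theta s+\sum_{i=j+1}^s\frac1i,\qquad \sigma_j=j\alpha_j .$$
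The $\alpha_j$ decrease with $j$, and
$$\sigma_s=\theta,\qquad \sigma_j-\sigma_{j+1}=1-\alpha_j .\tag{2.1}$$
Let $q$ be the least $j\le s-1$ with $\alpha_j<1$, and let $q=s$ if there is none. By (2.1),
$$\sigma_1\le\dots\le\sigma_q,\qquad \sigma_q>\sigma_{q+1}>\dots>\sigma_s .$$
Hence $\sigma:=\sigma(s,\theta)$ equals $\sigma_q$. Since $\alpha_{s-1}=(\theta+1)/s$, we see that
$$\sigma(s,\theta)=\theta\iff\theta\ge s-1.\tag{2.2}$$
Define
$$\phi(j)=\sigma_{\max(j,q)},\qquad \beta_j=\phi(j)/j .$$

**Lemma 2.1.** *We have $\theta\le\phi(j)\le\sigma$ and $\beta_j\ge\theta/s$. Moreover*
$$\phi(i+1)-\phi(i)\le\beta_j-1\qquad\text{for } j\le i<s.\tag{2.3}$$

*Proof.* The function $\phi$ is non-increasing, from $\sigma$ to $\theta$. This gives the first assertions. It also shows that $\beta_j$ is non-increasing, so it is enough to check (2.3) for $j=i$. If $i\ge q$, then (2.3) is the equality (2.1). If $i<q$, the left side is zero, while $\beta_i=\sigma_q/i\ge\alpha_i\ge1$. ∎

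Let $\pi$ be a unitary representation of $N$. The enveloping algebra acts on its smooth vectors, and we omit $\pi$ from the notation. For $I=(i_1,\dots,i_r)$ write $|I|=r$ and
$$X_I=X_{i_1}\cdots X_{i_r},\qquad D_l=\operatorname{ad}X_l,\qquad D_I=D_{i_1}\cdots D_{i_r}.$$
Put $\|v\|_i=\sum_{|I|\le i}\|X_Iv\|$.

We use the interior estimate of Rothschild and Stein [RS]. For open sets $O'\Subset O\Subset N$, $i\ge2$ and smooth $F$,
$$\sum_{|I|\le i}\|X_IF\|^2_{L^2(O')}\le C\sum_{|I|\le i-2}\|X_ILF\|^2_{L^2(O)}+C\|F\|^2_{L^2(O)} .$$
Apply this to $F(g)=\langle\pi(g)v,e\rangle$ and sum over the vectors $e$ of an orthonormal basis. Since $\pi$ is unitary, we get
$$\|v\|_i\le C\big(\|Lv\|_{i-2}+\|v\|\big),\qquad 2\le i\le s.\tag{2.4}$$

**Lemma 2.2.** *There is a constant $C_0$ with the following property. Let $W$ belong to the enveloping algebra, let $v$ be a smooth vector, and let $\mu\ge1$. Suppose that*
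$$\|(D_IW)L^mv\|\le B\mu^{|I|+2m}\qquad\text{whenever } |I|+2m\le s+1.\tag{2.5}$$
*Then $\|Wv\|_j\le C_0B\mu^j$ for $1\le j\le s$.*

*Proof.* Call $(D_IW)L^mv$ a vector of level $|I|+2m$. For any $T$ in the enveloping algebra,
$$LT=TL+\sum_l\big(2X_l(D_lT)-D_l^2T\big).$$
So a vector $w$ of level $\ell$ satisfies
$$Lw=w'+2\sum_lX_lw_l-\sum_lw_l',\tag{2.6}$$
where the $w_l$ have level $\ell+1$, and $w'$ and the $w_l'$ have level $\ell+2$.

We prove by induction on $i$ that
$$\|w\|_i\le CB\mu^{\ell+i}\qquad\text{if $w$ has level $\ell$ and } \ell+i\le s.\tag{2.7}$$
For $i=0$ this is (2.5).

For $i=1$, let $y^2=\sum_l\|X_lw\|^2=-\langle Lw,w\rangle$. Here $\ell+2\le s+1$, so (2.5) applies to $w'$, $w_l$ and $w_l'$. Since the $X_l$ are skew-symmetric, (2.6) gives
$$y^2\le(p+1)B^2\mu^{2\ell+2}+2\sqrt p\,B\mu^{\ell+1}y .$$
Thus $y\le CB\mu^{\ell+1}$.

For $i\ge2$, (2.4) and (2.6) give
$$\|w\|_i\le C\Big(\|w'\|_{i-2}+\sum_l\|w_l\|_{i-1}+\sum_l\|w_l'\|_{i-2}+\|w\|\Big).$$
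Each term is at most $CB\mu^{\ell+i}$ by the inductive hypothesis. This proves (2.7), and the lemma is the case $\ell=0$. ∎

A *letter of weight* $j$, where $1\le j\le s$, is an expression $D_IX_l$ with $|I|=j-1$. The weight belongs to the expression, so $\mathfrak n$ need not be graded. There are finitely many letters, and they span $\mathfrak n$. Applying some $D_l$ to a letter will be called *raising* it. This increases the weight by one, and gives zero if the weight was $s$.

A letter $Y$ of weight $j$ is a sum of $2^{j-1}$ terms $\pm X_I$ with $|I|=j$. Likewise $\operatorname{ad}Y$ is a sum of $2^{j-1}$ terms $\pm D_I$ with $|I|=j$.

A *word of length* $k$ is a product $W$ of $k$ letters. If their weights are $j_1,\dots,j_k$, put
$$\Phi(W)=\phi(j_1)+\dots+\phi(j_k).$$
Then $\theta k\le\Phi(W)\le\sigma k$.

We say that a smooth vector $v$ is *of class* $\rho$ if, for some $C$,
$$\|Wv\|\le C^{k+1}k^{\rho k}\qquad\text{for all $k$ and all words $W$ of length $k$}.\tag{2.8}$$
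Here $0^0=1$. For the right regular representation on $L^2(M)$ and $\rho\ge1$, the vectors of class $\rho$ are exactly the functions in $G^\rho(M)$. This is the standard description of Gevrey classes by an analytic frame, together with Sobolev's inequality; see [N], [GW].

**Theorem 2.3.** *Let $u$ be a smooth vector and let $\theta\ge0$. Assume that either*

*(a) $Lu$ is of class $\theta$, or*

*(b) $\|L^mu\|\le C^{m+1}m^{2m\theta/s}$ for all $m\ge0$.*

*Then $u$ is of class $\sigma(s,\theta)$.*

*Proof.* Fix an integer $K\ge1$. Put $A=2^s(C_0+1)$ and $E=C_1^K$, where $C_1$ is large and independent of $K$. We claim that
$$\|WL^mu\|\le A^kE\,K^{\Phi(W)+2m\theta/s}\tag{2.9}$$
for all words $W$ of length $k\le K$. The range of $m$ is $0\le m\le s$ in case (a), and $0\le m\le s(K-k)$ in case (b).

**Case (a).** For $1\le m\le s$, the vector $WL^mu$ is a sum of $p^{m-1}$ words of length at most $k+2s$ applied to $Lu$. Therefore
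$$\|WL^mu\|\le C^{k+1}(K+2s)^{\theta(k+2s)}\le EK^{\theta k},$$
and (2.9) holds for these $m$. It also holds for $k=m=0$. Only the case $m=0$, $k\ge1$ remains.

**Case (b).** For $k=0$, (2.9) follows from the hypothesis, because $m\le sK$.

We now treat the remaining instances of both cases by induction on the length. Suppose (2.9) holds for length $k$, and let $W$ have length $k+1\le K$. Write $W=W_1YW_2$, where $Y$ is a letter of *least* weight in $W$. Let $j$ be this weight and put $W'=W_1W_2$. Then
$$W=YW'-[Y,W_1]W_2,\qquad \Phi(W)=\Phi(W')+j\beta_j.\tag{2.10}$$
All letters of $W'$ have weight at least $j$. By (2.3), a non-zero word $W''$ obtained from $W'$ by $r$ raisings satisfies
$$\Phi(W'')\le\Phi(W')+r(\beta_j-1).\tag{2.11}$$

By Leibniz' rule, $D_IW'$ is a sum of at most $K^{|I|}$ such words, with $r=|I|$. Put
$$\mu=K^{\beta_j},\qquad B=A^kE\,K^{\Phi(W')+2m\theta/s}.$$
If $0\le m'\le s$, then $m+m'$ lies in the allowed range for length $k$. The inductive hypothesis, (2.11) and $\theta/s\le\beta_j$ give
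$$\|(D_IW')L^{m+m'}u\|\le B\,K^{|I|}K^{|I|(\beta_j-1)}K^{2m'\theta/s}\le B\mu^{|I|+2m'}.$$
Lemma 2.2, applied to $W'$ and $v=L^mu$, now yields
$$\|YW'L^mu\|\le2^sC_0B\mu^j.\tag{2.12}$$

The term $[Y,W_1]W_2$ is a signed sum of at most $2^sK$ words of length $k$. Each comes from $W'$ by raising one letter $j$ times. By (2.11) and the inductive hypothesis,
$$\|[Y,W_1]W_2L^mu\|\le2^sK\cdot BK^{j(\beta_j-1)}\le2^sB\mu^j.\tag{2.13}$$
By (2.10), $B\mu^j=A^kEK^{\Phi(W)+2m\theta/s}$. Adding (2.12) and (2.13) proves (2.9) for $W$.

Finally take $m=0$ and $K=k$ in (2.9). This gives $\|Wu\|\le(AC_1)^kk^{\sigma k}$. ∎

## §3. Induced Representations and Lower Bounds

Put $n=s-1$. Let $\mathcal P$ be the space of real polynomials on $\mathbb R^n$ of degree at most one in each variable. Let $N_s=\mathbb R^n\times\mathcal P$, with the product
$$(x,Q)(x',Q')=\big(x+x',\ Q+Q'(\cdot+x)\big).\tag{3.1}$$
Lebesgue measure is a Haar measure. The pairs with $x\in\mathbb Z^n$ and $Q$ having integer coefficients form a lattice $\Gamma_s$, whose fundamental domain is the unit cube. Set $M_s=\Gamma_s\backslash N_s$.

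The left-invariant vector fields are spanned by $X_i=\partial/\partial x_i$, $1\le i\le n$, and by the fields $Y_R$, $R\in\mathcal P$. Here $Y_R$ differentiates in $Q$ in the direction $R(\cdot+x)$. The $Y_R$ commute with each other, and
$$[X_i,Y_R]=Y_{\partial_iR}.$$
Let $P(t)=t_1t_2\cdots t_n$ and $X_s=Y_P$. Then $X_1,\dots,X_s$ generate the Lie algebra, which is stratified of step $s$. Until Theorem 3.5, $L$ denotes $X_1^2+\dots+X_s^2$ on $M_s$.

For an integer $\tau\ge1$ consider the induced representation
$$\pi_\tau(x,Q)h(t)=e^{2\pi i\tau Q(t)}h(t+x)$$
on $L^2(\mathbb R^n)$. It sends $X_i$ to $\partial_i$ and $Y_R$ to multiplication by $2\pi i\tau R$. Its smooth vectors are therefore the Schwartz functions. It sends $-L$ to
$$H_\tau=-\Delta+4\pi^2\tau^2\,t_1^2\cdots t_n^2 .\tag{3.2}$$
We realize $\pi_\tau$ on $M_s$ by the usual Weil–Brezin periodization,
$$U_\tau h(x,Q)=\sum_{\nu\in\mathbb Z^n}e^{2\pi i\tau Q(\nu)}h(\nu+x).\tag{3.3}$$

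**Proposition 3.1.** *The maps $U_\tau$ extend to isometries of $L^2(\mathbb R^n)$ into $L^2(M_s)$ which intertwine $\pi_\tau$ with right translation. Their ranges are orthogonal to each other and to the constants.*

*There are a Schwartz function $\psi>0$ and a number $\lambda>0$ such that the functions $\psi_\tau(t)=\tau^{n/(2s)}\psi(\tau^{1/s}t)$ have norm one and satisfy*
$$H_\tau\psi_\tau=\lambda\tau^{2/s}\psi_\tau.\tag{3.4}$$

*Proof.* Left multiplication by $(a,R)\in\Gamma_s$ only shifts the index $\nu$ in (3.3) by $a$, because $R(\nu)\in\mathbb Z$. So $U_\tau h$ is a function on $M_s$. The formula $U_\tau h(g)=\sum_\nu(\pi_\tau(g)h)(\nu)$ gives the intertwining.

The functions $Q\mapsto e^{2\pi i\tau Q(\nu)}$ are non-trivial characters of the torus of coefficients. They are distinct for distinct pairs $(\tau,\nu)$, as one sees by varying the coefficients of $1,t_1,\dots,t_n$. Integrating first in $Q$ and then over $x\in[0,1]^n$ gives the isometry and the orthogonality.

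The operator $L$ is subelliptic on a compact manifold, so it has discrete spectrum and smooth eigenfunctions. The range of $U_1$ reduces $L$. Hence $H_1$ has discrete spectrum and an orthonormal basis of Schwartz eigenfunctions. Its lowest eigenvalue $\lambda$ is positive. The corresponding eigenfunction $\psi$ is a Schrödinger ground state, so it can be taken strictly positive. A change of scale gives (3.4). ∎

The orthogonal projection onto the range of $U_\tau$ commutes with right translations. So if $u\in C^\infty(M_s)$ has component $U_\tau g$ in this range, then $g$ is a Schwartz function, and
$$\|Y_R^ku\|\ge\|(2\pi\tau R)^kg\|\qquad(R\in\mathcal P,\ k\ge0).\tag{3.5}$$

To bound the right side from below we use a one-sided form of the scale-invariant Harnack inequality; compare [Ch, Lemma 3.3]. Balls are closed.

**Lemma 3.2.** *There is $c_0=c_0(n)\in(0,1)$ such that, if $g\ge0$ and $\Delta g\le r^{-2}g$ on $B(a,3r)$, then*
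$$\min_{B(a',r)}g\ge c_0\min_{B(a,r)}g\qquad\text{whenever }|a'-a|\le r.$$

*Proof.* We may assume $a=0$ and $r=1$. Let $b$ solve $\Delta b=b$ in $1<|t|<3$, with $b=1$ on $|t|=1$ and $b=0$ on $|t|=3$. Then $0<b<1$ in the open annulus. By the maximum principle, $g\ge b\,\min_{B(0,1)}g$ there. Since $B(a',1)\subset B(0,2)$, we can take $c_0=\min_{1\le|t|\le2}b$. ∎

Fix $\theta\ge0$ and keep the notation $\alpha_j,\sigma_j,q,\sigma$ of Section 2. Put
$$R(t)=t_1\cdots t_{s-q},$$
with $R=1$ if $q=s$. Then $Y_R$ is a letter of weight $q$.

**Proposition 3.3.** *There is $c=c(s,\theta)>0$ with the following property. Let $k\ge1$ and $\tau=\lceil k^\theta\rceil$. If $g\in C^2(\mathbb R^n)$ satisfies $g\ge0$ and $H_\tau g\ge0$, then*
$$\|(\tau R)^kg\|\ge c^kk^{\sigma k}\min_{|t|\le\tau^{-1/s}}g.\tag{3.6}$$

*Proof.* Note that $k^\theta\le\tau\le2k^\theta$. If $q=s$, then $\sigma=\theta$, and (3.6) follows by integrating over $|t|\le\tau^{-1/s}$.

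Let $q<s$. We apply Lemma 3.2 along a path that follows the coordinate directions one after another. Put $\varepsilon=(4\pi3^n)^{-1}$, and for $1\le i\le s-q$ define
$$T_i=k^{1-\alpha_{s-i}},\qquad r_i=\varepsilon k^{-\alpha_{s-i}}.$$
For these $i$ we have $0<\alpha_{s-i}<1$. Hence $T_i\ge1$ and
$$\tfrac13\ge r_1\ge r_2\ge\dots\ge r_{s-q}\ge\varepsilon/k .$$
Also $r_1=\varepsilon k^{-(\theta+1)/s}\le\tau^{-1/s}$. From (2.1),
$$k^\theta T_1\cdots T_i=k^{\sigma_{s-i}}.\tag{3.7}$$

Let $S_i$ be the segment
$$S_i=\{(T_1,\dots,T_{i-1},y,0,\dots,0):\ 0\le y\le T_i\},$$
and write $j=s-i$. Within distance $3r_i$ of $S_i$ we have $|t_l|\le2T_l$ for $l\le i$. The other $n-i=j-1$ coordinates are at most $3r_i\le3k^{-\alpha_j}$ in size. By (3.7), in this neighbourhood
$$2\pi\tau|P(t)|\le4\pi3^nk^{\sigma_j-(j-1)\alpha_j}=4\pi3^nk^{\alpha_j}=r_i^{-1}.$$
So $\Delta g\le r_i^{-2}g$ there, and Lemma 3.2 applies with radius $r_i$ at every point of $S_i$.

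Since $T_i/r_i=k/\varepsilon$, at most $2k/\varepsilon$ steps of length at most $r_i$ carry us from one end of $S_i$ to the other. At each corner we replace the radius $r_i$ by $r_{i+1}$, which cannot decrease the minimum of $g$. At the endpoint $a=(T_1,\dots,T_{s-q},0,\dots,0)$ we obtain
$$\min_{B(a,\varepsilon/k)}g\ge c_0^{2nk/\varepsilon}\min_{|t|\le\tau^{-1/s}}g .$$

On $B(a,\varepsilon/k)$ we have $t_l\ge T_l/2$ for $l\le s-q$. So (3.7) gives $\tau R\ge2^{-n}k^{\sigma}$ on this ball. Its volume is a constant times $k^{-n}$, and (3.6) follows. ∎

**Theorem 3.4.** *On $M_s$ the following hold.*

*(a) For every $\theta\ge1$ there is a smooth $u$ with $Lu\in G^\theta(M_s)$ which is of no class $\rho<\sigma(s,\theta)$.*

*(b) For every $\theta\ge0$ there is a smooth $u$ with $\|L^mu\|\le C^{m+1}m^{2m\theta/s}$ for all $m$, which is of no class $\rho<\sigma(s,\theta)$. For $\theta=0$ it is an eigenfunction of $L$.*

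*Proof.* In both parts we show that, for some $c>0$,
$$\|Y_R^ku\|\ge c^kk^{\sigma k}\qquad(k\ge1).\tag{3.8}$$
This excludes (2.8) for $\rho<\sigma$.

**Part (a).** We first choose Schwartz functions $h_\tau\ge0$ such that
$$f=\sum_{\tau\ge1}U_\tau h_\tau\in G^\theta(M_s),\qquad h_\tau(t)\ge e^{-C\tau^{1/\theta}}\ \text{ for }|t|\le2.\tag{3.9}$$

If $\theta>1$, take a compactly supported $\chi\ge0$ in $G^\theta(\mathbb R^n)$ which equals $1$ on $B(0,2)$. Put $h_\tau=e^{-\tau^{1/\theta}}\chi$. Then
$$f(x,Q)=\sum_\nu\chi(\nu+x)\,\Psi(Q(\nu)),\qquad \Psi(y)=\sum_{\tau\ge1}e^{-\tau^{1/\theta}}e^{2\pi i\tau y}.$$
The function $\Psi$ is in $G^\theta(\mathbb R)$ and the sum over $\nu$ is locally finite. So (3.9) holds.

If $\theta=1$, let $\Omega(t)=\prod_l(1+t_l^2)$ and $h_\tau=e^{-\tau\Omega}$. The lower bound in (3.9) is clear, and
$$f(x,Q)=\sum_{\tau\ge1}\sum_\nu\exp\big(\tau[2\pi iQ(\nu)-\Omega(\nu+x)]\big).$$
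Let $x$ and the coefficients of $Q$ be complex, with bounded real parts and with imaginary parts at most $\delta$ in size. For small $\delta$,
$$\operatorname{Re}\Omega(\nu+x)\ge\tfrac12\Omega(\nu+\operatorname{Re}x)\ge c\,\Omega(\nu),\qquad |\operatorname{Im}Q(\nu)|\le C\delta\,\Omega(\nu).$$
The terms are then bounded by $e^{-c\tau\Omega(\nu)/2}$, which is summable. So $f$ is analytic.

In both cases $f$ is orthogonal to the constants, which form the kernel of $L$. Hence there is a smooth $u$ with $Lu=-f$. Its component in the range of $U_\tau$ is $U_\tau g_\tau$, where $g_\tau$ is a Schwartz function and $H_\tau g_\tau=h_\tau$. Since $H_\tau$ is real and injective, $g_\tau$ is real. By the maximum principle, $g_\tau\ge0$.

Fix a smooth real function $\eta$ supported in $B(0,2)$ and equal to $1$ on $B(0,1)$. Then $|H_\tau\eta|\le C_2\tau^2$. By (3.9),
$$H_\tau\big(g_\tau-C_2^{-1}\tau^{-2}e^{-C\tau^{1/\theta}}\eta\big)\ge0 .$$
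The maximum principle gives
$$g_\tau\ge C_2^{-1}\tau^{-2}e^{-C\tau^{1/\theta}}\qquad\text{on }B(0,1).$$
For $\tau=\lceil k^\theta\rceil$ the right side is at least $c^k$. Now (3.5) and Proposition 3.3 give (3.8).

**Part (b).** Take
$$u=U_1\psi\quad(\theta=0),\qquad\qquad u=\sum_{\tau\ge1}e^{-\tau^{1/\theta}}U_\tau\psi_\tau\quad(\theta>0).$$
In the first case $Lu=-\lambda u$. In the second case (3.4) gives
$$\|L^mu\|\le\sum_\tau e^{-\tau^{1/\theta}}(\lambda\tau^{2/s})^m\le C^{m+1}m^{2m\theta/s},$$
and in particular $u$ is smooth.

We have $\psi_\tau>0$ and $H_\tau\psi_\tau>0$. On $|t|\le\tau^{-1/s}$ we have $\psi_\tau\ge\min_{B(0,1)}\psi$. If $\theta>0$ and $\tau=\lceil k^\theta\rceil$, then $e^{-\tau^{1/\theta}}\ge c^k$. So (3.5) and Proposition 3.3 again give (3.8). ∎

Putting the upper and lower bounds together gives the main result.

**Theorem 3.5.** *Let $M$ be a compact nilmanifold of step $s\ge2$, and let $L$ be as in (1.1).*

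*(1) If $\theta\ge1$, $u\in\mathcal D'(M)$ and $Lu\in G^\theta(M)$, then $u\in G^{\sigma(s,\theta)}(M)$.*

*(2) If $\theta\ge0$ and $\|L^mu\|_{L^2(M)}\le C^{m+1}m^{2m\theta/s}$ for all $m$, then $u$ has Gevrey order $\max\{1,\sigma(s,\theta)\}$. With $\theta=0$ this applies to every eigenfunction.*

*(3) On $M_s$, none of these orders can be replaced by a smaller Gevrey order. This includes the order for eigenfunctions.*

*Consequently, the operators (1.1) of step $s$ are all globally $G^\theta$ hypoelliptic if and only if $\theta\ge s-1$. They are all globally analytic hypoelliptic if and only if $s=2$. They all have only analytic eigenfunctions if and only if $s\le3$.*

*Proof.* In (1) and (2), $u$ is smooth by subellipticity [Ho]. We then apply Theorem 2.3 to the right regular representation on $L^2(M)$. Part (3) is Theorem 3.4.

The statements on hypoellipticity follow from (2.2). For the last statement, note that $\sigma(s,0)$ increases with $s$, and that $\sigma(3,0)=5/6$ and $\sigma(4,0)=7/6$. ∎

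## §4. Examples and concluding remarks

**Example (4.1).** The manifold $M_3$ has dimension six. Writing $Q=w\,t_1t_2+y_1t_1+y_2t_2+z$, we have
$$L=\partial_{x_1}^2+\partial_{x_2}^2+\big(\partial_w+x_2\partial_{y_1}+x_1\partial_{y_2}+x_1x_2\partial_z\big)^2 .$$
By Theorem 3.5 there is a function $u$ on $M_3$, of Gevrey order exactly $4/3$, such that $Lu$ is analytic.

Let $a_1,a_2$ be the symbols of $Y_{t_1},Y_{t_2}$. The characteristic set splits into the Poisson strata $(a_1,a_2)\ne0$ and $(a_1,a_2)=0$. Each is locally defined by the vanishing of symbols of left-invariant fields. So its symplectic orthogonal consists of Hamilton fields of such symbols. The Hamilton field of the symbol of $Y$ projects onto $Y$, and hence no Hamilton leaf is tangent to a cotangent fibre. Global analytic regularity can therefore fail outside the situation singled out in [BC].

**Example (4.2).** Let $N$ be free nilpotent of step $s$ on $X_1,\dots,X_p$, and let $\Gamma$ be generated by the $\exp X_i$. Let $2\le r\le\min(p,s)$. Send the first $r$ generators to those of $N_r$, and the others to zero. This induces a fibration $M\to M_r$. Pull-back intertwines the two sub-Laplacians and preserves $L^2$ norms up to a constant.

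Hence the orders in Theorem 3.5 are attained on $M$ when $p\ge s$. Also, $L$ is not globally analytic hypoelliptic when $p\ge3$ and $s\ge3$.

**Example (4.3).** An individual nilmanifold can do better than (1.2). Let $p=2$ and $s=3$, and put $X_3=[X_1,X_2]$, $X_4=[X_1,X_3]$ and $X_5=[X_2,X_3]$. The elements $X_4$, $X_5$ and $X_3^2+2X_1X_5-2X_2X_4$ are central in the enveloping algebra. So $L$ commutes with the elliptic operator
$$\mathcal E=(X_1+X_5)^2+(X_2-X_4)^2+X_3^2+X_4^2+X_5^2 .$$
For $m\ge1$ the function $\mathcal E^mu$ has mean zero, and therefore $\|\mathcal E^mu\|\le C\|\mathcal E^mLu\|$. By [N], a function $v$ is analytic if and only if $\|\mathcal E^mv\|\le C^{m+1}(2m)!$ for all $m$. Thus $L$ is globally analytic hypoelliptic, and three generators are needed in Example (4.1).

We have not determined the best order for each individual nilmanifold. In particular we do not treat the free nilmanifolds with two generators and $s\ge4$.

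**Example (4.4).** The gain from $s$ to about $s/e$ depends on nilpotency. Let $s\ge2$ and $\Lambda=2+\sqrt3$. In (3.1) take $n=2$, and replace $\mathcal P$ by the span of the functions
$$\Lambda^{\pm t_1}t_2^l,\qquad 0\le l\le s-1 .$$
The resulting group is solvable and unimodular.

The function $\kappa(t)=\Lambda^t+\Lambda^{-t}$ satisfies $\kappa(t+1)+\kappa(t-1)=4\kappa(t)$ and takes integer values on $\mathbb Z$. So the functions $\kappa(t_1)t_2^l$ and $\kappa(t_1+1)t_2^l$ generate a lattice in $\mathcal P$ which is invariant under integer translations. Together with $\mathbb Z^2$ it defines a compact quotient.

Let $L$ be the sum of the squares of $X_1$, $X_2$ and $Y_{P_\pm}$, where $P_\pm=\Lambda^{\pm t_1}t_2^{s-1}$. Brackets of length at most $s$ span the Lie algebra. Since $\mathcal P$ separates the points of $\mathbb Z^2$, the map $U_1$ of (3.3) is still an isometry. As in Proposition 3.1 we obtain an eigenfunction $u=U_1\psi$ of $L$, where $\psi>0$ is the ground state of
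$$-\Delta+4\pi^2(\Lambda^{2t_1}+\Lambda^{-2t_1})\,t_2^{2s-2}.$$

Along the segment $[l,l+1]\times\{0\}$, $l\ge0$, Lemma 3.2 applies with radius $\varepsilon\Lambda^{-l/s}$, for a fixed small $\varepsilon$. Define $T$ by $\Lambda^T=k^s$. The number of steps from the origin to $(T,0)$ is at most $C\sum_{l\le T}\Lambda^{l/s}\le C'k$. Thus $\psi\ge c^k$ on a ball of radius $c/k$ about $(T,0)$. With $R=\Lambda^{t_1}$ we get
$$\|Y_R^ku\|\ge c^kk^{sk}.$$
So $u$ lies in no class $G^\rho$ with $\rho<s$. On compact solvmanifolds the order $s$ of [DZ] is therefore sharp, even for eigenfunctions.
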